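\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\begin{center}
{\Large \bf Continuity of Rotation Numbers at Fixed Points of Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An inequality of Pommerenke--Levin--Yoccoz type is proved for all
polynomials, whether or not the Julia set is connected. It follows that
the combinatorial rotation number of a non-attracting fixed point extends
to a continuous function of the polynomial. This answers a question from
the 1989 Stony Brook problem list.
\end{abstract}

\section{Introduction.}

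The external rays that land at a periodic point of a polynomial are
permuted by the first return map in the same cyclic order as the points
of an orbit of a rigid rotation. The angle of that rotation is the {\it
combinatorial rotation number} of the point. For a repelling point of
period $n$ in a connected Julia set of degree $d$, it is a rational number
$p/q$, and it is tied to the multiplier $\lambda$ by the inequality of
Pommerenke, Levin and Yoccoz \cite{po} \cite{le1} \cite{hu} \cite{pe}:
some branch $L$ of $\log\lambda$ satisfies
\begin{equation}\label{ply}
|L-2\pi i\,p/q|^2\ \le\ \frac{2n\log d}{q}\ \re L .
\end{equation}

Much less is known once a critical point escapes to infinity. Rays may
crash into its preimages, the rotation number may be irrational, and
(\ref{ply}) is false (see the remark that ends Section 4). Let
${\cal P}_d$ be the space of all polynomials
$$P(z)=z^d+a_{d-1}z^{d-1}+\cdots+a_1z,\qquad |a_1|\ge 1,$$
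with no condition on the Julia set. Question 12 in \S 2 of the problem list
\cite{bi} asks whether the combinatorial rotation number at the origin,
which is defined when some ray lands there, has a unique continuous
extension to ${\cal P}_d$. We show that it does.

\begin{theo}
There is exactly one continuous function $\rho:{\cal P}_d\to\R/\Z$ which
agrees with the combinatorial rotation number whenever an external ray
lands at the origin. If $a_1=e^{2\pi i\theta}$, then $\rho(P)=\theta$.
\end{theo}

The construction gives a rotation number to every repelling periodic
point. Irrational values then detect indifferent cycles on the boundary of
the connectedness locus, together with their multipliers.

\begin{coro}
Let $P_k$ be monic polynomials of degree $d$ which converge to a polynomial $P$
with connected Julia set. Let $z_k\to z$ be repelling points of period $n$
of $P_k$ whose rotation numbers converge to an irrational $\theta$. Then
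$(P^{\circ n})'(z)=e^{2\pi i\theta}$.
\end{coro}

Both statements come from a version of (\ref{ply}) that holds for every
polynomial. Denote by $h$ the largest value of the Green function at a
critical point, so that $h=0$ exactly when the Julia set is connected.
For $N\ge1$, let $\gamma_N(\rho)$ be the length of the longest arc into which
the points $0,\rho,\dots,(N-1)\rho$ cut $\R/\Z$.

\begin{theo}
For each $d\ge 2$ there is a constant $C$ with the following property. Let
$z_0$ be a repelling point of period $n$ of a monic polynomial of degree $d$,
with multiplier $\lambda$ and rotation number $\rho$. Then some branch $L$ of
$\log\lambda$ satisfies
$$|L-2\pi i\rho|^2\ \le\ C\,n\,(1+h)\,\gamma\ \re L ,$$
where one may always take $\gamma=1$, and one may take
$\gamma=\gamma_N(\rho)$ if $h\le d^{-nN}$.
\end{theo}

When $h=0$ every $N$ is allowed. Since $\gamma_N(p/q)=1/q$ for $N\ge q$, we
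get back (\ref{ply}), although with a larger constant. No attempt is made
to find the best $C$.
\medskip

Several parts of the picture were known. Inequality (\ref{ply}) settles
continuity at an indifferent point along sequences of polynomials with
connected Julia sets. Goldberg and Milnor \cite[Appendix B]{gm} showed that
an unbroken periodic ray which lands at a repelling point keeps doing so
under perturbation. Levin and Przytycki \cite{lp} proved that every
repelling periodic point is the landing point of a possibly broken ray,
and that the angles of these rays form a rotation set. The closest result to
Theorem 1.3 is due to Levin \cite{le2}, who extended (\ref{ply}) to
disconnected Julia sets for rational rotation numbers. His bound involves
the angle of access to the periodic ray in the slit B\"ottcher domain, and
it degenerates when that angle is small. Theorem 1.3 has no such factor,
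and it covers irrational rotation numbers.
\medskip

Kiwi \cite{ki} answered another question from the
same list, the accessibility of critical points of Cremer polynomials. He
cuts the plane along rays, observes that a univalent piece of the map
preserves the cyclic order of angles, and uses the rigidity of order
preserving circle maps to limit the rays that fit in the piece. Here
the same rigidity keeps the landing rays from crowding together
(Lemma 3.7). The comparison of length and area on the quotient torus of a
repelling point is borrowed
from the proof of (\ref{ply}). Pulling the Green function back by the
linearizing map goes back to Eremenko and Levin \cite{el}, and pull-backs
of bounded degree are used as in \cite{ma} and \cite{cjy}.
\bigskip

\noindent
The contents of the paper are as follows.
\smallskip

Section 2 fixes the notation and recalls the facts about rays that we need.
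General references are \cite{mi} and \cite{gm}.
\smallskip

In Section 3, we study the gradient lines of the Green function on the
quotient torus. We show that they all have the same asymptotic slope, that
the slope varies continuously, and that it is the combinatorial rotation
number whenever the latter is defined.
\smallskip

In Section 4, we prove the main results. The slope tells how far a gradient
line must travel in the torus while its potential is multiplied by $d^n$.
On the other hand, an escaping critical point is met at most once along any
pull-back of a small disc. This bounds the distance travelled by the square
root of the area of the torus, however close the line comes to the
critical points. Comparing the two gives Theorem 1.3.

\section{Rays and Rotation Numbers.}

Let $P$ be monic of degree $d\ge2$. Its {\it Green function}
$G=\lim d^{-m}\log_+|P^{\circ m}|$ is continuous in $P$ and $z$ together, is harmonic
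where it is positive, and satisfies $G\circ P=d\cdot G$. The B\"ottcher map
$\phi$ is a conformal isomorphism from $\{G>h\}$ onto $\{|\phi|>e^h\}$,
with $\log|\phi|=G$ and $\phi\circ P=\phi^d$. The {\it angle} of a point of
$\{G>h\}$ is $\arg\phi/2\pi\in\R/\Z$.
\medskip

A {\it saddle} is a critical point of $G$ in $\{G>0\}$. The saddles are the
escaping critical points of $P$ and their iterated preimages. A {\it gradient
line} will always be one that contains no saddle; its image under $P$ is
again a gradient line. The {\it external ray} $R_\theta$, when it exists,
is the gradient line with angle $\theta$ on which $G$ takes all positive
values. Broken rays play no part in what follows.
\medskip

Let $z_0$ be a point of period $n$ and multiplier $\lambda\neq 0$, and put
$$F=P^{\circ n},\qquad D=d^n .$$
Suppose that the set $X$ of angles of the rays landing at $z_0$ is not empty.
These rays are disjoint, so their cyclic order at $z_0$ is that of their
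angles. Since $F$ is univalent near $z_0$, multiplication by $D$ is
injective on $X$ and preserves its cyclic order. It therefore lifts to an
increasing map $g$ of the preimage of $X$ in $\R$, with $g(x+1)=g(x)+1$.
The translation number $\tau=\lim g^{\circ j}(x)/j$, taken modulo $1$, is the
combinatorial rotation number. For $j\ge1$ and $k\in\Z$,
\begin{equation}\label{order}
\tau<k/j\ \Rightarrow\ g^{\circ j}(x)<x+k,\qquad\quad
\tau>k/j\ \Rightarrow\ g^{\circ j}(x)>x+k .
\end{equation}

For $\theta\in X$, {\it the points $D^j\theta$, $j\ge0$, are in the same cyclic order as
the points $j\tau$.} If $\tau$ is irrational this follows from
(\ref{order}). If $\tau=p/q$, the orbits of $g^{\circ q}-p$ are monotone and
bounded, so $D^{qj}\theta$ converges. A convergent orbit of an expanding map
is eventually constant. By injectivity $D^q\theta=\theta$, and the
assertion follows.
\medskip

If $\lambda=e^{2\pi i\theta}$ and a ray lands at $z_0$, then $\tau=\theta$
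modulo $1$. Indeed, for $\theta=p/q$ there is a cycle of $q$ arcs in the
attracting petals which end at $z_0$ and are permuted with rotation number
$p/q$. They are disjoint from the rays, and $F$ preserves the cyclic order
of arcs and rays together. For irrational $\theta$, P\'erez-Marco \cite{pm}
gives a non-degenerate full continuum $K\ni z_0$, near which $F$ is univalent,
with $F(K)=K$, and such that $F$ induces a homeomorphism with rotation number
$\theta$ on the circle of prime ends of the complement of $K$. Rays avoid
$K$. A landing ray and its images thus determine an orbit of this
homeomorphism, which is in the same cyclic order as their angles.
\bigskip

From now until Section 4, assume that $|\lambda|>1$, and fix a branch $L$
of $\log\lambda$. Let $\Psi$ be the entire function with
$$\Psi(0)=z_0,\qquad \Psi'(0)=1,\qquad \Psi(\lambda w)=F(\Psi(w)).$$
It depends continuously on $(P,z_0)$, and its critical values lie on the forward
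orbits of the critical points of $P$. Put
$$U(W)=G(\Psi(e^W)),\qquad\qquad \Psi_l(W)=P^{\circ l}(\Psi(e^W))\quad (0\le l<n).$$
Then $U(W+2\pi i)=U(W)$ and $U(W+L)=D\cdot U(W)$. We use the real coordinates
$(a,b)$ defined by
$$W=aL-2\pi i\,b .$$
The {\it quotient torus} is $\C/(L\Z+2\pi i\Z)$, and its area is $2\pi\re L$.
The function $D^{-a}U$ is continuous on the torus, hence bounded.
\medskip

We call $U(W)$ the {\it level} of $W$. A {\it leaf} is a gradient line of $U$
in $\{U>0\}$ that contains no saddle of $U$. Leaves are parametrized by
level, and lattice translations take leaves to leaves.

\section{Cutting Lemmas.}

Fix a number $H>0$ with $H\ge h$, and let
$$r=\min(H,1)/8,\qquad t=2Hd^{1-n},\qquad A=\{2H\le G\le 2dH\}.$$
Give $\{G>h\}$ the flat metric $|d\phi/\phi|$, which makes it a cylinder of
circumference $2\pi$. Choose a maximal $r/2$-separated subset $\{p_i\}$ of
$A$, and let $B_i$, $2B_i$, $4B_i$ be the discs with center $p_i$ and radii
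$r$, $2r$, $4r$. They are embedded, and no point lies in more than $81$ of the
discs $2B_i$. On each $4B_i$ we have $\sup G<2\inf G$.
\medskip

A {\it box} with label $(l,i)$ is a connected component of
$\Psi_l^{-1}(2B_i)$. Boxes that have the same label and differ by a multiple of
$2\pi i$ are counted as one.

\begin{lem}
There are constants $C_1$ and $C_2$, depending only on $d$, such that:
\smallskip

{\rm (1)} The coordinate $a$ is bounded on each box. If $E$ has label
$(l,i)$, every connected subset of $E$ that $\Psi_l$ maps into $B_i$ has diameter at
most $C_1\sqrt{\area E}$.

{\rm (2)} The sum of the areas of all boxes is at most $C_2\re L$.
\end{lem}

\noindent
{\bf Proof:} We use the following distortion estimate (compare \cite{cjy}).
\smallskip

\noindent
($\ast$) If $f$ is a proper holomorphic map of degree at most $\kappa$ from a
simply connected plane domain $V$ onto the unit disc, then connected subsets of
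$\{|f|\le1/2\}$ have diameter at most $C(\kappa)\sqrt{\area V}$.
\smallskip

\noindent
To see this, write $f$ as a Blaschke product in a Riemann coordinate of $V$. Where
$|f|\le 1/2$, some factor has modulus at most $2^{-1/\kappa}$. So
$\{|f|\le1/2\}$ is covered by $\kappa$ hyperbolic discs of bounded radius, and its
connected subsets have bounded hyperbolic diameter. By Koebe's theorem, the
Euclidean diameter of such a subset is bounded by a constant times the distance
from one of its points to $\partial V$. This gives ($\ast$).
\medskip

Let $V$ be a component of $P^{-m}(4B_i)$. The domains
$V,P(V),\dots,P^{\circ (m-1)}(V)$ are simply connected, and the ranges of $G$ on them
are pairwise disjoint. Hence each critical point lies in at most one of them.
On a domain that contains $c$ critical points, counted with multiplicity,
$P$ has degree $1+c\le2^c$. Therefore $P^{\circ m}:V\to4B_i$ has degree at
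most $\kappa=2^{d-1}$.
\medskip

Now take a point $W$ in a box $E$ with label $(l,i)$, and let
$z_j=\Psi(\lambda^{-j}e^W)$. Let $V_j\subset V_j^+$ be the components of
$P^{-l-nj}(2B_i)$ and $P^{-l-nj}(4B_i)$ that contain $z_j$. The $V_j^+$ are
pairwise disjoint and lie in a bounded set, so their areas tend to $0$. By
($\ast$), the diameter of $V_j$ tends to $0$. As $z_j\to z_0$, for large $j$ the
domain $V_j$ lies in the range of the local inverse $\Psi^{-1}$ at $z_0$. The
domain $\lambda^j\Psi^{-1}(V_j)$ is then simply connected, is relatively
compact in $\C\smallsetminus\{0\}$, and is mapped by $P^{\circ l}\circ\Psi$ properly onto
$2B_i$, with degree at most $\kappa$. The exponential maps $E$ conformally
onto this domain. Thus $a$ is bounded on $E$, and ($\ast$) applied to
$\Psi_l|_E$ gives (1).
\medskip

For (2), we count how often a point of the torus is covered by boxes. Modulo
$2\pi i$ its lifts are $W+jL$, and
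$G(\Psi_l(W+jL))=d^{\,l+nj}U(W)$. If $W+jL$ lies in a box with label $(l,i)$,
this number belongs to $(H,4dH)$. That leaves at most three values of $l+nj$,
and so at most three pairs $(j,l)$. For each pair there are at most $81$
values of $i$, and one box for each. So the total area is at most
$243\cdot2\pi\re L$. \hfill $\Box$
\bigskip

A {\it step} is an arc of a leaf that rises from level $t$ to level $Dt$. It
consists of $n$ arcs, one for each $l$, which $\Psi_l$ maps onto radial segments
across $A$. Each segment has length $2(d-1)H\ge16r$. Divide it into equal parts
of length between $r/8$ and $r/4$, and choose for each part a disc $B_i$ that
contains it. This divides the step into at most
$$K=128\,d\,n\,(1+H)$$
{\it pieces}, each of which is assigned to a box $E$ and has diameter at most
$C_1\sqrt{\area E}$. At most $16$ pieces of one step are assigned to the same box.
\medskip

In particular, the diameters of all steps are bounded by a constant $\Delta$.
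The same bound holds for an initial part of a step. Hence a leaf can be
continued upwards until it runs into a saddle. There are countably many
saddles, and finitely many leaves enter each of them. So all but countably
many points of level $t$ lie on leaves that reach every higher level.

\begin{lem}
Let $\beta$ be a leaf defined at all levels in $[t,\infty)$. Then
$a(\beta(tD^j))=j+O(1)$ for $j\ge0$.
\end{lem}

\noindent
{\bf Proof:} Put $W_j=\beta(tD^j)-jL$. These points have level $t$, so
$a(W_j)$ is bounded below, because $D^{-a}U$ is bounded. There is a step from $W_j$
to $W_{j+1}+L$, hence $a(W_{j+1})\le a(W_j)+\Delta/\re L$.
\smallskip

Choose $\epsilon>0$ with $KC_1\sqrt\epsilon<\re L$. By Lemma 3.1, only finitely
many boxes have area greater than $\epsilon$, and $a$ is bounded on them. If
$a(W_j)$ is large enough, the step from $W_j$ misses these boxes. Its
diameter is then less than $\re L$, so that $a(W_{j+1})<a(W_j)$. It follows
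that $a(W_j)$ is bounded above. \hfill $\Box$
\bigskip

We now cut the torus. A {\it loop of type} $(N,k)$, where $N\ge1$ and $k\in\Z$, consists of
two compact arcs. The first is an arc $\alpha$ of a leaf, from a point $W$ of some
level $s$ to a point of level $D^Ns$. The second is an arc $\sigma$ of a level
curve, possibly a point, from the end of $\alpha$ to $W+NL-2\pi ik$. We require that $\sigma$
contain no saddle and be disjoint from its translates by non-zero multiples of $2\pi i$.
A loop projects to a closed curve in the torus, with homology class $(N,k)$ in the
coordinates $(a,b)$.
\medskip

{\it There are loops with $N$ arbitrarily large.} Indeed, take $\beta$ as in
Lemma 3.2 and a level $s\in[t,Dt]$ that carries no saddle. Modulo $2\pi i$, the
points $\beta(sD^j)-jL$ stay in a compact part of the smooth curve $\{U=s\}$. So two
of them, with indices as far apart as we please, are joined by a short arc of
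that curve.

\begin{lem}
For each loop of type $(N,k)$ there is a constant $c$ with the following
property. Let $\beta$ be a compact arc of a leaf, on which $a$ takes values in an
interval of length $\ell$. Then the increments $\delta a$ and $\delta b$ between
the ends of $\beta$ satisfy
$$|N\,\delta b-k\,\delta a|\le\ell+c .$$
\end{lem}

\noindent
{\bf Proof:} Let ${\cal C}$ be the union of all lattice translates of
$\alpha\cup\sigma$, regarded as a locally finite cycle. For $W\notin{\cal C}$,
let $\psi(W)$ be the algebraic intersection number of ${\cal C}$ with a path from a base
point to $W$. Since $\alpha$ and $\sigma$ are compact analytic arcs, $\psi$ is
bounded on compact sets. With a suitable choice of sign, $\psi$ changes under
lattice translations exactly as $Nb-ka$ does. Hence $\psi-(Nb-ka)$ is bounded.
\smallskip

Only countably many leaves meet the translates of $\alpha$. After an arbitrarily
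small change of $\beta$, we may therefore assume that it misses them and that its ends are not in
${\cal C}$. Then $\psi$ changes along $\beta$ only where $\beta$ crosses a
translate of $\sigma$, and each crossing changes it by $\pm1$.
\smallskip

For a given $j$, the arcs $\sigma+jL+2\pi im$, $m\in\Z$, are pairwise disjoint
and all have the same level. As $\beta$ passes through that level at most once, it
crosses at most one of them, and only once. For these arcs to meet $\beta$ at all, $j$
must lie in an interval of length $\ell+O(1)$. So $\psi$ changes by at most
$\ell+O(1)$ along $\beta$. \hfill $\Box$

\begin{coro}
There is a real number $\tilde\rho$ such that:
\smallskip

{\rm (1)} $|\tilde\rho-k/N|\le1/N$ for every loop of type $(N,k)$.

{\rm (2)} $\delta b/\delta a\to\tilde\rho$ along every sequence of arcs of leaves
for which $|\delta a|\to\infty$ and $\ell=|\delta a|+O(1)$.

{\rm (3)} $\tilde\rho$ depends continuously on $(P,z_0,L)$, as long as $z_0$ is
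repelling.
\end{coro}

\noindent
{\bf Proof:} Sequences as in (2) exist by Lemma 3.2. By Lemma 3.3, every limit
value of $\delta b/\delta a$ along such a sequence is within $1/N$ of $k/N$, for
each loop. Since $N$ can be arbitrarily large, there is a single limit value
$\tilde\rho$, common to all these sequences. This proves (1) and (2).
\smallskip

Fix a loop of type $(N,k)$ and perturb $(P,z_0,L)$. Near the loop, the function
$U$ is harmonic and has no critical point, and it moves continuously together with its
derivatives. The perturbed leaf from $W$ thus stays close to $\alpha$ while its level is
multiplied by $D^N$. Its end has the same level as the perturbed point
$W+NL-2\pi ik$, and is joined to it by a level arc close to $\sigma$. So the
perturbed polynomial has a loop of the same type. By (1), $\tilde\rho$ has changed
by at most $2/N$. This proves (3). \hfill $\Box$
\bigskip

Adding $2\pi i$ to $L$ adds $1$ to $\tilde\rho$. Thus
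$\rho=\tilde\rho \bmod 1$ and the complex number $L-2\pi i\tilde\rho$ do not depend on
the branch. We call $\rho$ the {\it rotation number} of $z_0$. The next two
lemmas justify the name.

\begin{lem}
If a ray lands at $z_0$, then $\rho$ is the combinatorial rotation number.
\end{lem}

\noindent
{\bf Proof:} Lift the final parts of the rays landing at $z_0$, by the local
inverse of $\Psi$ and by all branches of the logarithm. We obtain leaves along
which $a\to-\infty$, and any two of them have equal or disjoint ends. These ends are
ordered from bottom to top in the $W$-plane, and this ordered set is isomorphic to the
preimage of $X$ in $\R$. Translation by $2\pi i$ corresponds to $x\mapsto x+1$, and
translation by $L$ corresponds to a lift $g$ of multiplication by $D$. Let $\tau$ be
the translation number of $g$.
\smallskip

The order of two ends can be read from the first points at which the leaves,
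followed downwards, reach a vertical line far to the left. Indeed, fix a vertical line
to the left of their initial points. Before they first reach a line far enough
to the left, both have left the fixed line for good. So they cross the strip between
the two lines along disjoint arcs, which have the same order on both sides.
\smallskip

Let $\beta$ be one of these leaves, and let $b(x)$ be the $b$-coordinate of its first point with
$a=x$. Corollary 3.4 (2) gives $b(x)/x\to\tilde\rho$ as $x\to-\infty$. If
$\tau<k/j$, then by (\ref{order}) the end of $\beta+jL-2\pi ik$ lies below that of
$\beta$. On a vertical line, lower points have larger $b$. Hence
$$b(x-j)+k>b(x)$$
for all sufficiently negative $x$. Iterating, we find $\tilde\rho\le k/j$. In the same way,
$\tau>k/j$ implies $\tilde\rho\ge k/j$. Therefore $\tilde\rho=\tau$. \hfill $\Box$
\bigskip

Call $P$ {\it generic} if no forward image of a critical point lies in $\{G>h\}$ and
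has a rational angle. {\it For every $P$, the polynomial $P+c$ is generic for
almost every $c\in\C$.} To check this, let $\omega$ be a critical point; it does not
depend on $c$. The function $c\mapsto G_{P+c}(\omega)$ is continuous, is harmonic
where it is positive, and tends to infinity with $c$. So it is not constant on any
open set where it is positive. There, locally and for large $m$, the B\"ottcher
coordinate of the $m$-th image of $\omega$ is a non-constant holomorphic function of
$c$. Its argument belongs to $2\pi\mathbb{Q}$ only on a set of measure zero.

\begin{lem}
If $P$ is generic, there are a ray $R$ that lands at $z_0$ and a leaf $\beta$,
defined at the levels $(0,t]$, such that $\Psi_0(\beta)\subset R$ and
$a(\beta(tD^{-i}))=-i+O(1)$ for $i\ge 0$.
\end{lem}

\noindent
{\bf Proof:} Take a leaf as in Lemma 3.2. Translate it by $-jL$, and by a multiple of
$2\pi i$ that keeps its point of level $t$ bounded as $j\to\infty$. Since steps have
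bounded diameter, along a subsequence the points of level $tD^{-i}$ converge to a
limit $Z_i$ for every $i\ge 0$. By Lemma 3.2, $a(Z_i)=-i+O(1)$.
\smallskip

Let $\vartheta_i$ be the angle of $\Psi_{n-1}(Z_i+iL)$, a point where $G=2H$. The map
$\Psi_{n-1}$ takes each step to a radial segment, so in the limit
$\vartheta_{i+1}=D\vartheta_i$.
\smallskip

A saddle of $U$ with level in $[t,Dt]$ is a critical point of $\Psi_{n-1}$. Its image is one of
the finitely many forward images of critical points of $P$ with $2H\le G\le2DH$.
Let $\Theta$ be the set of their angles. No element of $\Theta$ is periodic, so
$\vartheta_i\notin\Theta$ for all large $i$. For such $i$, the leaf from $Z_i+iL$
meets no saddle up to level $Dt$. It is then the limit of the approximating
steps, and so it ends at $Z_{i-1}+iL$.
\smallskip

Thus the points $Z_i$, for large $i$, lie on a single leaf, along which
$a\to-\infty$. Translate this leaf by $jL$, with $j$ so large that the result is defined at the levels
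$(0,s]$ for some $s>\max(t,h)$. Its image under $\Psi_0$ is a gradient line of $G$ that
converges to $z_0$ and reaches $\{G>h\}$. It is therefore part of a ray. \hfill $\Box$
\bigskip

The last lemma says that an orbit of angles whose cyclic order is preserved
cannot spend much time in a short arc.

\begin{lem}
Suppose that the points $\theta_i=D^i\theta$, $i\ge 0$, are in the same cyclic order as the
points $i\rho$. If $I$ is an arc of length at most $D^{-N}$, where $N\ge1$, then
$$\limsup_{M\to\infty}\ \frac1M\,\#\{i\le M:\ \theta_i\in I\}\ \le\ \gamma_N(\rho).$$
\end{lem}

\noindent
{\bf Proof:} Write $\gamma=\gamma_N(\rho)$. We may assume that $\gamma<1$.
\medskip

{\it Claim:} If the positively oriented arc $J=[\theta_j,\theta_k]$ is contained in
$I$, then the arc $[j\rho,k\rho]$ has length less than $\gamma$.
\medskip

{\it Proof of the Claim:} Suppose not. Then for $0\le i<N$, the arc
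$[(j+i)\rho,(k+i)\rho]$ contains the point that follows $(j+i)\rho$ in the cyclically
ordered set $\{j\rho,\dots,(j+N-1)\rho\}$. Hence the arc
$J_i=[\theta_{j+i},\theta_{k+i}]$ contains the point that follows $\theta_{j+i}$ in
$\{\theta_j,\dots,\theta_{j+N-1}\}$. So the arcs $J_0,\dots,J_{N-1}$ cover the circle. But
$J_i$ has length $D^i|J|$, and the sum of these lengths is at most
$D^{-N}(1+D+\cdots+D^{N-1})<1$. This contradiction proves the Claim.
\medskip

If $\rho$ is irrational, the points $i\rho$ with $\theta_i\in I$ therefore lie in an arc
of length $\gamma$, and the lemma follows from equidistribution. If $\rho=p/q$ in lowest
terms, then $\gamma$ is a multiple of $1/q$. These points then lie in an arc of length
$\gamma-1/q$, so they are at most $q\gamma$ of the $q$ points of the cycle. \hfill $\Box$

\section{The Inequality and Continuity.}

We begin with the inequality.
\medskip

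\noindent
{\bf Theorem 1.3} {\it For each $d\ge2$ there is a constant $C$ such that every
repelling point of period $n$ of a monic polynomial of degree $d$ satisfies
$$|L-2\pi i\tilde\rho|^2\ \le\ C\,n\,(1+h)\,\gamma\ \re L .$$
Here one may always take $\gamma=1$, and one may take $\gamma=\gamma_N(\rho)$ if
$h\le D^{-N}$.}
\medskip

\noindent
{\bf Proof of Theorem 1.3:} Suppose first that $P$ is generic. Let $H\ge h$ be positive. Put
$\gamma=1$, or else put $\gamma=\gamma_N(\rho)$ for some $N$ with $H\le2D^{-N}$. Take
$R=R_\theta$ and $\beta$ from Lemma 3.6.
\medskip

Consider the arc of $\beta$ from level $tD^{-M}$ to level $t$. On it
$\delta a=M+O(1)$ and $\ell=M+O(1)$. By Corollary 3.4 (2), the difference of its
ends is
$$\delta W=M\,(L-2\pi i\tilde\rho)+o(M).$$
For $1\le j\le M$, the part of $\beta$ between the levels $tD^{-j}$ and $tD^{1-j}$ becomes
a step $\beta_j$ when translated by $jL$. Let $m_E$ be the total number of pieces of
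$\beta_1,\dots,\beta_M$ that are assigned to the box $E$. Then $\sum m_E\le KM$.
\medskip

Next we bound each $m_E$. The curve $\Psi_l(\beta_j)$ lies on the ray with angle
$d^lD^j\theta$. So a piece of $\beta_j$ can be assigned to a box with label $(l,i)$
only if $d^lD^j\theta$ belongs to the arc of angles occupied by $B_i$. That arc has
length $r/\pi<H/2$. The map $P^{\circ l}$ is univalent near $z_0$, so by Lemma 3.5 and Section 2 the
angles $d^lD^j\theta$ are in the same cyclic order as the points $j\rho$. There are finitely many
labels, and each step has at most $16$ pieces assigned to $E$. Hence Lemma 3.7 gives
$$\max_E\, m_E\le16\,(\gamma+o(1))\,M ,$$
a bound which is trivial when $\gamma=1$.
\medskip

By Lemma 3.1 and the Cauchy--Schwarz inequality,
$$|\delta W|^2\ \le\ \Bigl(C_1\sum_E m_E\sqrt{\area E}\Bigr)^2
\ \le\ C_1^2\Bigl(\sum_E m_E^2\Bigr)C_2\re L
\ \le\ 16\,C_1^2C_2\,K\,(\gamma+o(1))\,M^2\re L .$$
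Divide by $M^2$ and let $M\to\infty$. Recalling the value of $K$, we obtain
\begin{equation}\label{generic}
|L-2\pi i\tilde\rho|^2\ \le\ C_3\,n\,(1+H)\,\gamma\ \re L ,
\end{equation}
where $C_3$ depends only on $d$.
\medskip

Now let $P$ be arbitrary. Take $H=h+1$ for the first assertion, and $H=2D^{-N}$ for the
second. In both cases $H>h$, so (\ref{generic}) applies to the generic polynomials $P+c$
with $c$ small and to the continuation of $z_0$. The numbers $L$, $\tilde\rho$ and
$\gamma_N(\rho)$ are continuous in $c$, by Corollary 3.4 (3). So (\ref{generic}) holds for
$P$ as well. Since $1+H\le2(1+h)$, the theorem follows with $C=2C_3$. \hfill $\Box$
\bigskip

\noindent
{\bf Theorem 1.1} {\it There is exactly one continuous function
$\rho:{\cal P}_d\to\R/\Z$ which agrees with the combinatorial rotation number whenever an
external ray lands at the origin. If $a_1=e^{2\pi i\theta}$, then $\rho(P)=\theta$.}
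\medskip

\noindent
{\bf Proof of Theorem 1.1:} For $|a_1|>1$, let $\rho(P)$ be the rotation number of the
origin, as defined in Section 3. For $a_1=e^{2\pi i\theta}$, let $\rho(P)=\theta$. When a ray
lands at the origin this is the combinatorial rotation number, by Lemma 3.5 in the first
case and by Section 2 in the second.
\medskip

Continuity on $\{|a_1|>1\}$ is Corollary 3.4 (3). For $|a_1|\ge1$, Theorem 1.3 and the definition give
$$\bigl|\,e^{2\pi i\rho(P)}-a_1/|a_1|\,\bigr|\ \le\ \sqrt{C\,(1+h)\log|a_1|}\ .$$
Since $h$ is locally bounded, $\rho$ is also continuous at each point where $|a_1|=1$.
\medskip

For uniqueness, it is enough to see that the polynomials for which a ray lands at the origin are
dense. Those with $|a_1|>1$ are dense in ${\cal P}_d$. If $P$ is one of them, choose a small
$c$ such that $P+c$ is generic. By Lemma 3.6, a ray of $P+c$ lands at its fixed point near
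$0$. Conjugating by the translation that takes this fixed point to $0$, we obtain an element of ${\cal P}_d$
close to $P$ for which a ray lands at the origin. \hfill $\Box$
\bigskip

\noindent
{\bf Corollary 1.2} {\it Let $P_k$ be monic polynomials of degree $d$ which converge to a
polynomial $P$ with connected Julia set. Let $z_k\to z$ be repelling points of period $n$ of
$P_k$ whose rotation numbers converge to an irrational $\theta$. Then
$(P^{\circ n})'(z)=e^{2\pi i\theta}$.}
\medskip

\noindent
{\bf Proof:} Let $L_k$ and $\tilde\rho_k$ correspond to $z_k$. We have $h(P_k)\to0$ and
$\re L_k\le|L_k-2\pi i\tilde\rho_k|$. So for each $N$, Theorem 1.3 gives
$$\limsup_{k\to\infty}\,|L_k-2\pi i\tilde\rho_k|\le C\,n\,\gamma_N(\theta).$$
As $\theta$ is irrational, $\gamma_N(\theta)\to0$ when $N\to\infty$. Hence the multipliers
$e^{L_k}$ converge to $e^{2\pi i\theta}$. \hfill $\Box$
\bigskip

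\noindent
{\bf Remark:} Neither the constant nor the factor $1/q$ of (\ref{ply}) can be kept when
$h>0$. For $z^2+c$ with $c\notin[1/4,\infty)$, the ray $R_0$ lands at the fixed point
$(1+\sqrt{1-4c})/2$ (see \cite{gm}). As $c$ tends to a real number $c_0>1/4$ from one side or the
other, this point converges to one or the other of the two fixed points of $z^2+c_0$. By continuity, both have rotation
number $0$. Their multipliers are $1\pm i\sqrt{4c_0-1}$. So for the principal branch,
$|L|^2/\re L$ tends to $2$ as $c_0\to1/4$, and $2>2\log2$. This also shows that the bound
$|L-2\pi i\rho|=O(\sqrt{\re L})$ has the right order. Finally, for generic non-real $c$ near $c_0$, the second fixed point
is the landing point of a ray other than $R_0$, so its rotation number is small but not $0$. By
continuity, rational rotation numbers with arbitrarily large denominators occur near $c_0$,
where the multipliers stay away from the unit circle.

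\end{document}
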